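\documentclass[aps,pra,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the time needed for quantum ergodic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measurement statistics of an energy eigenstate can be obtained by averaging complex conditional probabilities over an infinitely long time evolution. However, an actual state preparation lasts only for a finite time. Here, the smallest possible error of the ergodic average is determined up to a constant factor, for randomizations that run forward in time and use only a lower bound $\Delta$ on the energy gap. For a mean duration of $2\hbar x/\Delta$, this error is of the exact order $x^{-3/2}\exp(-\pi x+\pi\alpha x^{1/3})$, where $-\alpha=-2.338\ldots$ is the first zero of the Airy function. Previously, only the leading term $-\pi x$ of the exponent was known. If the maximal duration is limited as well, the optimal exponent is shown to be a complete elliptic integral. With energy and time exchanged, the latter result answers a question of Chen and Wong on the suppression of quantum revivals.
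\end{abstract}

\maketitle

\section{Introduction}

The statistics of a stationary quantum state are usually taken from Born's rule, with no reference to motion. Hofmann has shown that they can also be obtained as time averages \cite{Hof15}. The averaged quantity is the complex probability of an outcome $b$ at time $t$, conditioned on an initial condition $a$ and an energy level $n$. It is a conditional Kirkwood-Dirac distribution \cite{KD,Los23}, which he calls an action phase probability. Its uniform average over an infinite time equals $|\langle b|n\rangle|^2$, so the preparation of an eigenstate can be viewed as a randomization of the dynamics. Ref.~\cite{Hof15} also introduces partial randomizations, described by a distribution $G(t)$ of evolution times. It does not determine how accurately they can reproduce the Born probabilities.

The choice of $G(t)$ has been studied independently in quantum computation. Boixo, Knill and Somma showed that all coherences across an energy gap $\Delta$ can be removed at a finite mean cost if the evolution may also run backward \cite{BKS09}, and such two-sided distributions have since been optimized \cite{San20,Cug26}. For forward evolution with a mean duration of $2\hbar x/\Delta$, they proved that the worst remaining coherence is at least $e^{-\pi x}$. Recently, Chen and Wong constructed a distribution that achieves $\exp(-\pi x+O(x^{2/3}))$, which established that the constant $\pi$ is sharp \cite{CW26}. To my knowledge these are the best available bounds, and they differ by a factor of $\exp(O(x^{2/3}))$. Chen and Wong also found the optimal exponent for distributions whose range is at most twice their mean, and left the case of a larger range as an open question.

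In the following, I close the first gap up to a constant factor and answer the open question. The optimal error turns out to be of the order $x^{-3/2}\exp(-\pi x+\pi\alpha x^{1/3})$, where $-\alpha$ is the first zero of the Airy function. This improves both the known lower bound and the known construction. The main idea is to use the positivity of $G(t)$ in full. Any accurate randomization is almost the square of an amplitude with half its bandwidth. After a causal filter has removed the dispersion of this amplitude, the mean duration is bounded by the energy of a particle in a linear potential next to a hard wall.

In Sec.~\ref{sec:partial}, the worst case error of the ergodic law is expressed in terms of $G(t)$. In Sec.~\ref{sec:amp}, the amplitude is constructed, and in Sec.~\ref{sec:lower} it is used to derive the lower bound. In Sec.~\ref{sec:upper}, an explicit distribution is shown to reach this bound, which gives the main result, Eq.~(\ref{eq:main}). In Sec.~\ref{sec:window}, both the mean and the maximal duration are limited, and the optimal exponent is obtained in Eq.~(\ref{eq:rate}). In Sec.~\ref{sec:Et}, the results are extended to bounded spectra and applied to measurements and revivals.

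\section{Partial ergodic averages}
\label{sec:partial}

Consider a Hamiltonian $\hat H$ with an eigenvalue $E_n$ at a distance of at least $\Delta$ from the rest of the spectrum. The level may be degenerate and the remaining spectrum may be continuous. Let $\hat\Pi$ be the projector on the level, let the initial condition $a$ be a density operator $\hat\rho$ with $p=\Tr(\hat\Pi\hat\rho)>0$, and let the outcomes $b$ be described by positive operators $\hat M_b$ that sum to one. With $\hat U(t)=\exp(-i\hat Ht/\hbar)$, the action phase probability and its ergodic limit are
\begin{equation}
P(b(t)|a,n)=\frac1p\Tr\big(\hat\Pi\,\hat U^\dagger(t)\hat M_b\hat U(t)\hat\rho\big),
\qquad
P_{\rm erg.}(b)=\frac1p\Tr\big(\hat M_b\hat\Pi\hat\rho\hat\Pi\big).
\end{equation}
If $\hat\rho$, $\hat\Pi$ and $\hat M_b$ are projectors of rank one, these are the expressions of Ref.~\cite{Hof15}, and $P_{\rm erg.}(b)=|\langle b|n\rangle|^2$.

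A partial randomization is any probability measure on $t\ge0$. I write it as $G(t)dt$, although point masses are allowed. Its characteristic function and its largest value across the gap are
\begin{equation}
D(\omega)=\int G(t)e^{-i\omega t}dt,
\qquad
\epsilon(G)=\sup_{|\omega|\ge\Delta/\hbar}|D(\omega)|.
\end{equation}
Let $P_G(b|a,n)$ be the average of $P(b(t)|a,n)$ over $G$. Since $\hat\Pi\hat U^\dagger(t)=e^{iE_nt/\hbar}\hat\Pi$ and $D(0)=1$,
\begin{equation}
P_G(b|a,n)-P_{\rm erg.}(b)=\frac1p\Tr(\hat M_b\hat X),
\qquad
\hat X=D\Big(\frac{\hat H-E_n}{\hbar}\Big)(1-\hat\Pi)\hat\rho\,\hat\Pi .
\end{equation}
For any phases $\phi_b$, the operator $\sum_be^{i\phi_b}\hat M_b$ is a contraction, so $\sum_b|\Tr(\hat M_b\hat X)|$ is at most the trace norm of $\hat X$. The Hilbert-Schmidt norms of $(1-\hat\Pi)\hat\rho^{1/2}$ and $\hat\rho^{1/2}\hat\Pi$ are $\sqrt{1-p}$ and $\sqrt p$. Therefore
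\begin{equation}
\label{eq:error}
\sum_b\big|P_G(b|a,n)-P_{\rm erg.}(b)\big|\le\epsilon(G)\sqrt{\frac{1-p}{p}}.
\end{equation}
This bound cannot be improved. For two levels $n$ and $n'$ separated by $\hbar\omega$, take $|a\rangle=\sqrt p\,|n\rangle+\sqrt{1-p}\,|n'\rangle$ and $|b\rangle=(|n\rangle\pm|n'\rangle)/\sqrt2$. The left hand side is then equal to $|D(\omega)|\sqrt{(1-p)/p}$. Thus $\epsilon(G)$ gives the exact worst case error of the ergodic law when only the gap is known. Eq.~(\ref{eq:error}) is the counterpart of Theorem 1 in Ref.~\cite{BKS09} for complex probabilities.

From here on, I measure time in units of $2\hbar/\Delta$, so that the relevant frequencies are $|\omega|\ge2$. The quantity to be determined is
\begin{equation}
\epsilon_*(x)=\inf\Big\{\epsilon(G):\ \int t\,G(t)\,dt\le x\Big\}.
\end{equation}
For comparison, the uniform average of Ref.~\cite{Hof15} over the interval $[0,2x]$ has $\epsilon(G)\sim1/(2x)$.

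I will use the notation $\sinc y=(\sin y)/y$ and $\tilde f(\omega)=\int f(t)e^{-i\omega t}dt$. The norm $\|f\|$ is that of $L^2$, and $f_+$ and $f_-$ are the restrictions of $f$ to $t>0$ and $t<0$. The letters $c$ and $C$ denote positive numerical constants that may change from line to line. In Secs.~\ref{sec:amp} to \ref{sec:upper}, $x$ is larger than a suitable numerical constant.

Two theorems of Paley and Wiener are needed repeatedly \cite{PW34}. First, $f\in L^2$ extends to an entire function of exponential type at most $\sigma$ if and only if $\tilde f$ vanishes outside $[-\sigma,\sigma]$. Second, the Laplace transforms of functions in $L^2(0,\infty)$ are exactly the analytic functions on $\re z>0$ whose $L^2$ norms on vertical lines are uniformly bounded.

\section{Amplitudes of the time distribution}
\label{sec:amp}

Let $G$ have mean at most $x$, and write $\epsilon=\epsilon(G)$. A delay does not change $|D|$, so we may assume that the mean is exactly $x$. Convolution with the triangular density on $[0,2]$ gives a continuous density $G_1$ on $t\ge0$. Its mean is $m=x+1$, and $|\tilde G_1(\omega)|\le4\epsilon/\omega^2$ for $|\omega|\ge2$.

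The high frequencies of $G_1$ can be removed by adding a small non-negative function. Define the real function $r$ by $\tilde r=\tilde G_1$ for $|\omega|>2$ and $\tilde r=0$ otherwise. Then $\|r\|+\|r'\|\le C\epsilon$. The maximum $r_j$ of $|r|$ on $[j,j+1]$ obeys $r_j^2\le\int_j^{j+1}(2r^2+r'^2)dt$, so $\sum_jr_j^2\le C\epsilon^2$. Since $\sinc^2y>1/2$ on $[0,1]$,
\begin{equation}
R(t)=2\sum_{j\in\mathbb Z}r_j\sinc^2(t-j)-r(t)\ge0 .
\end{equation}
The Fourier transform of the sum is $\sum_jr_je^{-ij\omega}$ times a bounded function supported in $[-2,2]$. Parseval's identity therefore gives $\|R\|\le C\epsilon$. Moreover, $G_1+R$ is square integrable and has no frequencies outside $[-2,2]$, so it is bounded on the real axis and entire of exponential type at most 2.

Positivity now enters through Akhiezer's form of the Fej\'er-Riesz theorem \cite{Boas}. An entire function of exponential type at most $2\sigma$ that is bounded and non-negative on the real axis is equal there to $|F|^2$, with $F$ entire of type at most $\sigma$. Hence
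\begin{equation}
G_1(t)+R(t)=|F(t)|^2,
\end{equation}
where $F$ is bounded on the real axis and has type at most 1. To control its tails, define
\begin{equation}
f(t)=w(t)F(t),\qquad w(t)=\frac{\sinc^2(t/m)}{\sinc^2 1}.
\end{equation}
Both $f$ and $tf$ are square integrable, and $\tilde f$ vanishes for $|\omega|>1+2/m$.

The window satisfies $w\ge1$ on $[0,m]$ and $0\le w\le1$ for $t\ge m$. Consequently $(t-m)w^2\le t-m$ for all $t\ge0$, and $\int(t-m)w^2G_1dt\le0$. By Markov's inequality, at least half of the weight of $G_1$ lies in $[0,2m]$, where $w\ge c$. The Cauchy-Schwarz inequality bounds the contribution of $R$ by $\int(m+|t|)w^2R\,dt\le C\epsilon m^{3/2}$. Since $G_1$ vanishes at negative times, it follows that
\begin{equation}
\label{eq:three}
\|f\|^2\ge c,\qquad
\int(t-m)|f|^2dt\le C\epsilon m^{3/2},\qquad
\int_{-\infty}^0(m+|t|)|f|^2dt\le C\epsilon m^{3/2}.
\end{equation}
Every accurate randomization thus defines a band-limited amplitude that is almost confined to positive times and whose mean time is essentially at most $m$.

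\section{Causality and the minimal error}
\label{sec:lower}

To see that such an amplitude cannot be centered too early, set $B=1+3/m$ and define $\lambda>0$ by
\begin{equation}
\label{eq:lambda}
\lambda+\alpha\lambda^{1/3}=(m+2)B .
\end{equation}
Then $\lambda=x-\alpha x^{1/3}+O(1)$, and $\lambda\le m$. The function $V(z)=\exp(\lambda\arctan(z/B))$ is analytic on $\re z>0$, where $|V|\le e^{\pi\lambda/2}$. Define $h$ by $\tilde h(\omega)=V(i\omega)\tilde f(\omega)$.

By the second Paley-Wiener theorem, this filter is causal: the part of $f$ after any time $t_0$ does not contribute to $h$ before $t_0$. Therefore $\int_{-\infty}^{t_0}|h|^2dt\le e^{\pi\lambda}\int_{-\infty}^{t_0}|f|^2dt$. Using this at $t_0=0$, and also integrating it over all $t_0<0$, we find from Eq.~(\ref{eq:three}) that
\begin{equation}
\label{eq:leak}
\delta:=\int_{-\infty}^0(m+|t|)|h|^2dt\le Ce^{\pi\lambda}\epsilon m^{3/2}.
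\end{equation}

On the support of $\tilde f$, the filter is a smooth phase factor $e^{i\theta(\omega)}$ with $\theta=\lambda\artanh(\omega/B)$. In particular, $\|h\|=\|f\|$. With $\kappa=\lambda/B^3$, the derivative of the phase satisfies
\begin{equation}
\theta'(\omega)=\frac{\lambda/B}{1-\omega^2/B^2}\ge\frac\lambda B+\kappa\omega^2 .
\end{equation}
Since multiplication by $t$ acts as $i\partial_\omega$ on Fourier transforms,
\begin{equation}
\label{eq:delay}
\int t|f|^2dt=\int t|h|^2dt+\frac1{2\pi}\int\theta'|\tilde h|^2d\omega
\ge\frac\lambda B\|h\|^2+\kappa\|h'\|^2+\int t|h|^2dt .
\end{equation}

The last two terms have the form of the energy of a particle in a linear potential. On the half line with a hard wall at zero, the ground state of $-\kappa\partial_t^2+t$ is $\Ai(\kappa^{-1/3}t-\alpha)$, so
\begin{equation}
\label{eq:airy}
\int_0^\infty\big(\kappa|g'|^2+t|g|^2\big)dt\ge\alpha\kappa^{1/3}\int_0^\infty|g|^2dt
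\qquad\mbox{if } g(0)=0 .
\end{equation}
The same variational problem is known from phase estimation at a fixed mean photon number \cite{Ber12}.

Since $h$ is only approximately confined to positive times, a cutoff is needed. Let $\chi$ be zero for $t\le-1$, equal to $\cos(\pi t/2)$ on $[-1,0]$, and one for $t\ge0$. Integration by parts gives $\|(\chi h)'\|^2=\|\chi h'\|^2+(\pi^2/4)\|\chi h_-\|^2$, with no boundary terms because $\chi(-1)=\chi'(0)=0$. Hence
\begin{equation}
\|h'\|^2\ge\|(\chi h)'\|^2-\frac{\pi^2\delta}{4m},\qquad
\int t|h|^2dt\ge\int t|\chi h|^2dt-\delta,\qquad
\|\chi h\|^2\ge\|h\|^2-\frac\delta m .
\end{equation}
We now apply Eq.~(\ref{eq:airy}) to $\chi h$, with the wall at $t=-1$. Since $\kappa\le m$ and $0\le\alpha\kappa^{1/3}-1\le m$,
\begin{equation}
\kappa\|h'\|^2+\int t|h|^2dt\ge(\alpha\kappa^{1/3}-1)\|h\|^2-C\delta .
\end{equation}
By Eq.~(\ref{eq:lambda}), $\lambda/B+\alpha\kappa^{1/3}-1=m+1$. Eq.~(\ref{eq:delay}) therefore becomes
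\begin{equation}
\int(t-m)|f|^2dt\ge\|f\|^2-C\delta .
\end{equation}
Together with Eqs.~(\ref{eq:three}) and (\ref{eq:leak}), this gives $c\le Ce^{\pi\lambda}\epsilon m^{3/2}$. Every forward randomization with mean at most $x$ thus satisfies
\begin{equation}
\label{eq:lower}
\epsilon(G)\ge c\,x^{-3/2}\exp\big(-\pi x+\pi\alpha x^{1/3}\big).
\end{equation}

It is worth noting where the improvement over $e^{-\pi x}$ comes from. The filter $\exp(-2x\arctan(z/2))$ is causal and bounded by one. It has unit gain and a delay of $x$ at zero frequency, and its modulus is exactly $e^{-\pi x}$ for $|\omega|>2$. No argument based on these properties alone can improve the bound of Ref.~\cite{BKS09}. The additional factor in Eq.~(\ref{eq:lower}) arises because the evolution times must have non-negative probabilities.

\section{Optimal randomization of the dynamics}
\label{sec:upper}

The derivation suggests how the bound can be reached: start from the Airy function, restore the dispersion, and square the amplitude. Squares of band-limited amplitudes have been used for two-sided randomizations \cite{BKS09,San20}. An exponential of the arctangent also appears in Ref.~\cite{CW26}, where it is applied to the distribution itself.

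For a large parameter $\lambda$, let $A(q)$ be proportional to $\Ai(\lambda^{-1/3}q-\alpha)$ for $q\ge0$ and zero for $q<0$, with $\|A\|=1$. Equality in Eq.~(\ref{eq:airy}) and scaling give
\begin{equation}
\label{eq:A}
\lambda\|A'\|^2+\int qA^2dq=\alpha\lambda^{1/3},\quad
\|A'\|\le C\lambda^{-1/3},\quad
\|qA\|\le C\lambda^{1/3},\quad
|A(q)|\le C\lambda^{-1/2}|q| .
\end{equation}
The Laplace transform $\Psi(\zeta)=\int A(q)e^{-q\zeta}dq$ is entire, and $\Psi$ and $\Psi'$ are bounded on $\re\zeta\ge0$. By the last inequality in Eq.~(\ref{eq:A}), $|\Psi|+|\Psi'|\le C\lambda^{-1/2}$ for $\re\zeta\ge\pi/2$.

The map $z=\tan\zeta$ takes the strip $0<\re\zeta<\pi$ conformally onto the Riemann sphere cut along $[-i,i]$. On this cut sphere, define
\begin{equation}
\label{eq:Phi}
\Phi(z)=\cos^2\!\zeta\;\exp(\zeta^2-\lambda\zeta)\,\Psi(\zeta).
\end{equation}
The factor $e^{\zeta^2}$ decays like a Gaussian toward the ends of the cut, and $\cos^2\zeta=1/(1+z^2)$. Thus $(1+|z|^2)\Phi(z)$ is bounded for each $\lambda$. The boundary values $\Phi_\pm(\nu)=\Phi(i\nu\pm0)$ are continuously differentiable on the whole real line and agree for $|\nu|>1$. By the second Paley-Wiener theorem, $\Phi_+$ and $\Phi_-$ are Fourier transforms of functions supported at positive and at negative times, respectively. The amplitude $F$ defined by $\tilde F=\Phi_+-\Phi_-$ therefore has no frequencies outside $[-1,1]$, and its two halves have the transforms $\tilde F_\pm=\pm\Phi_\pm$. The proposed distribution is
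\begin{equation}
\label{eq:G}
G(t)=|F_+(t)|^2/N,\qquad N=\|F_+\|^2 .
\end{equation}

The boundary values can be read off from Eq.~(\ref{eq:Phi}). For $\nu=\tanh u$, the two sides of the cut are $\zeta=iu$ and $\zeta=\pi+iu$, so
\begin{equation}
\label{eq:inside}
\Phi_+(\nu)=\cosh^2\!u\;e^{-u^2-i\lambda u}\tilde A(u),\qquad
|\Phi_-(\nu)|\le Ce^{-\pi\lambda}\qquad(|\nu|<1).
\end{equation}
For $|\nu|>1$, we have $\zeta=\pi/2+iv$ with $v(\nu)=\artanh(1/\nu)$, so
\begin{equation}
\label{eq:outside}
\Phi_\pm(\nu)=\lambda^{-1/2}e^{-\pi\lambda/2}e^{-i\lambda v(\nu)}\beta(\nu),\qquad
|\beta(\nu)|+|\beta'(\nu)|\le C\nu^{-2}\qquad(|\nu|>1).
\end{equation}
Here $\beta=-\sinh^2\!v\;e^{\zeta^2}\lambda^{1/2}\Psi(\zeta)$. Its bound follows from $dv/d\nu=-\sinh^2v$, $\nu^2\sinh^2v=\cosh^2v$ and $|e^{\zeta^2}|\le Ce^{-v^2}$.

Consider first the mean time, which is obtained from $\int t|F_+|^2dt=(2\pi)^{-1}\re\int\Phi_+^*\,i\Phi_+'\,d\nu$. The region $|\nu|>1$ contributes only $O(e^{-\pi\lambda})$ to this integral and to $N$. In the remaining region we use Eq.~(\ref{eq:inside}) and $d\nu=du/\cosh^2u$. With $W(u)=\cosh^4\!u\;e^{-2u^2}$, the result is
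\begin{align}
N&\ge\frac1{2\pi}\int\cosh^2\!u\;e^{-2u^2}|\tilde A|^2du\ge1-2\|A'\|^2,\\
\label{eq:moment}
\int(t-\lambda)|F_+|^2dt&=\frac1{2\pi}\int\Big[\frac\lambda4\sinh^2(2u)\,e^{-2u^2}|\tilde A|^2+W\re\big(\tilde A^*\,i\tilde A'\big)\Big]du+O(\lambda e^{-\pi\lambda}).
\end{align}
The inequality $|\sinh y|\le|y|e^{y^2/6}$ shows that $\frac14\sinh^2(2u)e^{-2u^2}\le u^2$, so the first term in Eq.~(\ref{eq:moment}) is at most $\lambda\|A'\|^2$. Since $|W(u)-1|\le C|u|$, the second term differs from $\int qA^2dq$ by at most $C\|A'\|\,\|qA\|\le C$. By Eq.~(\ref{eq:A}), the sum is at most $\alpha\lambda^{1/3}+C$, while $N\ge1-C\lambda^{-2/3}$. Thus there is a numerical constant $C_0$ with
\begin{equation}
\label{eq:mean}
\int t\,G(t)\,dt\le\lambda+\alpha\lambda^{1/3}+C_0 .
\end{equation}

Next, consider the error. The Fourier transform of $|F|^2=|F_+|^2+|F_-|^2$ vanishes for $|\omega|\ge2$. At these frequencies, $D$ is therefore determined by the small amplitude at negative times,
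\begin{equation}
\label{eq:Dneg}
D(\omega)=-\frac1{2\pi N}\int\Phi_-(\nu+\omega)\,\Phi_-^*(\nu)\,d\nu .
\end{equation}
It is enough to treat $\omega\ge2$. By Eqs.~(\ref{eq:inside}) and (\ref{eq:outside}), the points with $|\nu|<1$ or $|\nu+\omega|<1$ contribute at most $Ce^{-3\pi\lambda/2}$. Elsewhere, the integrand is
\begin{equation}
\lambda^{-1}e^{-\pi\lambda}\,e^{-i\lambda\varphi}\,\beta(\nu+\omega)\beta^*(\nu),\qquad\varphi=v(\nu+\omega)-v(\nu).
\end{equation}
This region consists of two half lines and the interval $1-\omega<\nu<-1$, which we divide at its midpoint. On each of the four pieces, take $y=\min(|\nu|,|\nu+\omega|)>1$ as the variable. Then $\varphi=v(y+\omega)-v(y)$ on the half lines, and $\varphi=v(y)+v(\omega-y)$ on the other two pieces. All terms of the series $v''(y)=2y^{-3}+4y^{-5}+\cdots$ are positive and decreasing, so in every case
\begin{equation}
|\varphi''(y)|\ge2y^{-3}-2(y+2)^{-3}\ge y^{-4}.
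\end{equation}
Van der Corput's lemma states that $|\int e^{i\phi}dy|\le8\mu^{-1/2}$ over any interval on which a smooth real phase satisfies $|\phi''|\ge\mu$ \cite{Stein}. Hence $|\int_1^Ye^{-i\lambda\varphi}dy|\le8\lambda^{-1/2}Y^2$ on each piece. The product $\beta(\nu+\omega)\beta^*(\nu)$ and its derivative are bounded by $Cy^{-4}$. One integration by parts then bounds each of the four oscillatory integrals by $C\lambda^{-1/2}$, uniformly in $\omega$. It follows that
\begin{equation}
\epsilon(G)\le C\lambda^{-3/2}e^{-\pi\lambda}.
\end{equation}

Finally, choose $\lambda$ so that the right hand side of Eq.~(\ref{eq:mean}) equals $x$. Once again $\lambda=x-\alpha x^{1/3}+O(1)$, so the error matches Eq.~(\ref{eq:lower}). We have thus proved that, for all sufficiently large $x$,
\begin{equation}
\label{eq:main}
\boxed{\;c\,x^{-3/2}e^{-\pi x+\pi\alpha x^{1/3}}\le\epsilon_*(x)\le C\,x^{-3/2}e^{-\pi x+\pi\alpha x^{1/3}}.\;}
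\end{equation}
Solving for $x$ and restoring the units, the least mean time needed for an error of $\epsilon$ is
\begin{equation}
\label{eq:time}
\bar t=\frac{2\hbar}{\Delta}\Big(\ell+\alpha\,\ell^{1/3}-\frac3{2\pi}\ln\ell+O(1)\Big),\qquad\ell=\frac1\pi\ln\frac1\epsilon .
\end{equation}
However small the required error, the distribution in Eq.~(\ref{eq:G}) is slower than the optimum by at most a fixed multiple of $\hbar/\Delta$.

\section{Ergodic averaging within a finite time}
\label{sec:window}

The distribution in Eq.~(\ref{eq:G}) occasionally requires very long times. Suppose now that the evolution must also end by a time $T$, and let $\epsilon_*(x,T)$ be the infimum of $\epsilon(G)$ over distributions on $[0,T]$ with mean at most $x$. For $T\le2x$, symmetric windows of the Dolph-Chebyshev or Kaiser type are admissible and give the optimal leading exponent $-T$ \cite{Dol46,CW26}. For the remaining case $T>2x>0$, define
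\begin{equation}
\eta=1-\frac{2x}T,\qquad
I(\eta)=\int_\eta^1\sqrt{\frac{y^2-\eta^2}{1-y^2}}\,dy=E(k)-\eta^2K(k).
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals with modulus $k=\sqrt{1-\eta^2}$, as the substitution $y^2=1-k^2\sin^2\phi$ shows. The function $I$ is continuous and decreasing.

To derive a lower bound, suppose that an admissible $G$ has $\epsilon(G)<e^{-TI(\eta)}$. Then $\epsilon(G)\le e^{-TI(\sigma)}$ for some $\sigma\in(0,\eta)$. The entire function $Z(z)=\int e^{-iz(2t-T)}G(t)dt$ satisfies $|Z(z)|\le e^{T|\im z|}$ everywhere, and $|Z(z)|\le\epsilon(G)$ for real $z$ with $|z|\ge1$. We compare it with
\begin{equation}
\Gamma(z)=\im\int_0^z\sqrt{\frac{\zeta^2-\sigma^2}{\zeta^2-1}}\,d\zeta\qquad(\im z\ge0),
\end{equation}
where the root tends to one at infinity, and we extend $\Gamma$ by $\Gamma(z^*)=\Gamma(z)$. On the real axis, the root is imaginary for $\sigma<|z|<1$ and real elsewhere. The normal derivative of $\Gamma$ therefore vanishes on these two intervals, and $\Gamma$ is harmonic in the plane cut along $[-\sigma,\sigma]$ and along the real half lines $|z|\ge1$. It is zero on the central cut and equal to $-I(\sigma)$ on the half lines. Moreover, $\Gamma(z)-|\im z|$ is bounded.

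Thus $\ln|Z|-T\Gamma$ is subharmonic and bounded above in the cut plane, and it is non-positive at every finite boundary point. By the Phragm\'en-Lindel\"of principle \cite{Ran95}, such a function is non-positive throughout. At $z=-iy$ with $y>0$, Jensen's inequality now gives
\begin{equation}
T\eta y\le\ln Z(-iy)\le T\,\Gamma(-iy)=T\sigma y+O(y^3).
\end{equation}
For small $y$, this contradicts $\sigma<\eta$. Therefore
\begin{equation}
\label{eq:finite}
\epsilon_*(x,T)\ge e^{-TI(\eta)}\qquad\mbox{for all }T>2x>0 .
\end{equation}

This exponent can be reached with prolate spheroidal wave functions \cite{SP61}. Put $y=2t/T-1$ and $\gamma=T/2-1$. The operator $\mathcal P=-\partial_y(1-y^2)\partial_y+\gamma^2y^2$ has an orthonormal basis of real eigenfunctions $\psi_j$ in $L^2(-1,1)$, with eigenvalues $\mu_j\ge j(j+1)$ for $j\ge0$. Each $\psi_j$ is even or odd, and it extends to an entire solution of the same equation that is square integrable on the real axis and has exponential type $\gamma$.

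Fix $\eta<\eta_1<\eta_2<1$ and let $T\to\infty$. In the rest of this section, constants may depend on these three parameters. Take a normalized wave packet $\phi(y)=\gamma^{1/4}\phi_0(\sqrt\gamma\,(y+\eta_1))$, where $\phi_0$ is real, smooth and compactly supported. Direct differentiation gives $\|(\mathcal P-\gamma^2\eta_1^2)\phi\|=O(\gamma^{3/2})$. Let $F$ be the projection of $\phi$ on the eigenfunctions with $\mu_j\le\gamma^2\eta_2^2$. There are at most $\gamma+1$ of them, and $F-\phi$ has norm $O(\gamma^{-1/2})$ in $L^2(-1,1)$.

Choose $G$ proportional to $F(y)^2\sinc^2y$ on $[-1,1]$. This distribution concentrates at $y=-\eta_1$, so its mean time is $T(1-\eta_1)/2+o(T)$, which is less than $x$ for large $T$. As a function of $t$, the amplitude $F\sinc y$ has type at most $2(\gamma+1)/T=1$. As in Eq.~(\ref{eq:Dneg}), the error is then due only to the discarded region $|y|>1$, and
\begin{equation}
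\label{eq:prolate}
\epsilon(G)\le C\int_{|y|>1}F^2\sinc^2y\,dy\le C\gamma\max_j\,\sup_{y\ge1}\psi_j(y)^2,
\end{equation}
where the maximum runs over the eigenfunctions retained in $F$.

Each of these satisfies $((1-y^2)\psi')'=Q\psi$ with $Q=\gamma^2y^2-\mu_j\ge\gamma^2(y^2-\eta_2^2)$. For $y\ge1$, the equation implies
\begin{equation}
\frac d{dy}\Big(\psi^2+\frac{y^2-1}Q\psi'^2\Big)=-\frac{((y^2-1)Q)'}{Q^2}\,\psi'^2\le0 .
\end{equation}
Hence $|\psi(y)|\le|\psi(1)|$ for $y\ge1$. In particular $\psi(1)\ne0$, and we may take $\psi(1)>0$. The identity $(1-y^2)\psi'(y)=-\int_y^1Q\psi\,dy'$ then shows that $\psi$ is positive and decreasing on $[\eta_2,1]$. In the variable $u=\artanh y$, it satisfies there
\begin{equation}
\frac{d^2\psi}{du^2}\ge\gamma^2g^2\psi,\qquad g=\sqrt{(1-y^2)(y^2-\eta_2^2)},\qquad\int_{\artanh\eta_2}^\infty g\,du=I(\eta_2).
\end{equation}
On a $u$-interval of length $d$ where $g\ge g_0$, comparison with the equation with constant coefficients shows that $\psi$ falls by a factor of at least $\cosh(\gamma g_0d)\ge\frac12e^{\gamma g_0d}$.

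Now take any $I_0<I(\eta_2)$. Choose an interval $[y_0,y_1]\subset(\eta_2,1)$ and a partition of it into $J$ parts, such that the lower Riemann sum of $\int g\,du$ is at least $I_0$. This choice is independent of $\gamma$ and $j$. Normalization and monotonicity give $\psi(y_0)^2\le1/(y_0-\eta_2)$, and therefore
\begin{equation}
\psi(1)^2\le\frac{4^J}{y_0-\eta_2}\,e^{-2\gamma I_0}.
\end{equation}
Insert this in Eq.~(\ref{eq:prolate}), recall that $2\gamma=T-2$, and note that $I_0$ can be taken arbitrarily close to $I(\eta)$. Together with Eq.~(\ref{eq:finite}), this proves that for every fixed $\eta\in(0,1)$,
\begin{equation}
\label{eq:rate}
\boxed{\;\lim_{T\to\infty}\frac{-\ln\epsilon_*\big((1-\eta)T/2,\;T\big)}T=I(\eta).\;}
\end{equation}

The function $I$ is the action for tunneling through the forbidden region of the prolate equation, familiar from Slepian's asymptotic analysis \cite{Sle65}. It connects the two previously known cases. At $T=2x$, it takes the value $I(0)=1$. In general, its integrand is $\sqrt{(y-\eta)/(1-y)}$ times a factor $\sqrt{(y+\eta)/(1+y)}<1$, and the first root integrates to $\pi(1-\eta)/2$. Hence $TI(\eta)<\pi x$, with the ratio of the two sides tending to one as $T/x\to\infty$. Eq.~(\ref{eq:finite}) is thus strictly stronger than the bound $e^{-\pi x}$ for every finite $T>2x$.

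\section{Energy-time relations in measurement and free evolution}
\label{sec:Et}

The results do not depend on the presence of arbitrarily high energies. Suppose that only the frequencies $2\le|\omega|\le2\Lambda$ matter, and let $\epsilon_\Lambda(G)$ be the supremum of $|D|$ over this range. Convolve $G$ with $L=\lceil4x\rceil$ uniform densities on $[0,e/\Lambda]$. Each of them has a Fourier transform of modulus at most $1/e$ for $|\omega|\ge2\Lambda$. The resulting distribution $G'$ therefore satisfies
\begin{equation}
\epsilon(G')\le\max\big(\epsilon_\Lambda(G),e^{-4x}\big),
\end{equation}
and its times exceed those of $G$ by at most $eL/\Lambda$. This increase is $O(1)$ if $\Lambda\ge x$, and $o(x)$ if $\Lambda\to\infty$. Since $4>\pi$, the term $e^{-4x}$ lies below the lower bounds for $G'$, which must then hold for $\epsilon_\Lambda(G)$. Thus Eq.~(\ref{eq:main}) remains valid whenever $\Lambda\ge x$, and Eq.~(\ref{eq:rate}) remains valid whenever $\Lambda\to\infty$. Both also remain valid if $D(2)=0$ is required, because this can be enforced by adding a time of $0$ or $\pi/2$ with equal probabilities.

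In a measurement, the randomization is supplied by the meter. Let the interaction be $\exp(-i\hat H\otimes\hat\tau/\hbar)$, where the meter observable $\hat\tau\ge0$ has the distribution $G$ in a pure initial state. The meter states belonging to two energies separated by $\hbar\omega$ then have the overlap $D(\omega)$. Eq.~(\ref{eq:time}) therefore also gives the least value of $\langle\hat\tau\rangle$ for which all energies that differ by at least $\Delta$ are recorded in meter states with an overlap of at most $\epsilon$.

Finally, energy and time can be exchanged, as in Ref.~\cite{CW26}. Then $G$ is the energy distribution of a state with mean excitation energy $\mathcal E$, and $|D|^2$ is its survival probability. One asks how small this probability can be kept at all times from $t_1$ to $\Lambda t_1$, with or without exact orthogonality at $t_1$. In terms of $\xi=\mathcal Et_1/\hbar=2x$, Eq.~(\ref{eq:main}) shows that for $\Lambda\ge\xi/2$ the optimal peak is, up to constant factors,
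\begin{equation}
\xi^{-3}\exp\big(-\pi\xi+2^{2/3}\pi\alpha\,\xi^{1/3}\big).
\end{equation}
If the occupied energies may spread over a range of at most $s\mathcal E$ with fixed $s>2$, Eq.~(\ref{eq:rate}) shows that the optimal peak for $\xi,\Lambda\to\infty$ is
\begin{equation}
\exp\big(-s\,I(1-2/s)\,\xi+o(\xi)\big).
\end{equation}
The optimal rate asked for in Ref.~\cite{CW26} is therefore $s\,I(1-2/s)$. It joins their value of 2 at $s=2$ and tends to $\pi$ as $s\to\infty$.

\section{Conclusions}

The law of quantum ergodicity identifies the Born probabilities of an eigenstate with an infinite time average of complex probabilities. The analysis above determines how much forward evolution this average requires when only the gap is known. The optimal error at a given mean duration is fixed up to a constant factor, and the optimal mean duration at a given error is fixed up to an additive multiple of $\hbar/\Delta$. The leading term is due to causality, while the Airy term is due to the positivity of the time distribution. If the maximal duration is also limited, the optimal exponent is a tunneling action given by complete elliptic integrals.

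Two refinements remain open. I have not determined the constants in Eq.~(\ref{eq:main}), so that result does not identify the best distribution at moderate precision. Likewise, Eq.~(\ref{eq:rate}) fixes only the leading exponent, although the lower bound in Eq.~(\ref{eq:finite}) holds without any asymptotic limit.

\begin{thebibliography}{99}

\bibitem{Hof15}
H. F. Hofmann, On the fundamental role of dynamics in quantum physics, arXiv:1508.02779 (2015).

\bibitem{KD}
J. G. Kirkwood, Phys. Rev. {\bf 44}, 31 (1933); P. A. M. Dirac, Rev. Mod. Phys. {\bf 17}, 195 (1945).

\bibitem{Los23}
M. Lostaglio, A. Belenchia, A. Levy, S. Hern\'andez-G\'omez, N. Fabbri, and S. Gherardini, Kirkwood-Dirac quasiprobability approach to the statistics of incompatible observables, arXiv:2206.11783 (2022).

\bibitem{BKS09}
S. Boixo, E. Knill, and R. D. Somma, Eigenpath traversal by phase randomization, Quantum Inf. Comput. {\bf 9}, 833 (2009), arXiv:0903.1652. The bound for positive times is Theorem 3.

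\bibitem{San20}
Y. R. Sanders {\it et al.}, Compilation of fault-tolerant quantum heuristics for combinatorial optimization, PRX Quantum {\bf 1}, 020312 (2020).

\bibitem{Cug26}
D. Cugini, T. A. Atif, and Y. Suba\c{s}\i, Resource-optimal importance sampling for randomized quantum algorithms, arXiv:2603.13495 (2026).

\bibitem{CW26}
Y.-H. Chen and R. Wong, Sharp energy limit on suppressing quantum revivals, arXiv:2612.33926 (2026).

\bibitem{PW34}
R. E. A. C. Paley and N. Wiener, {\it Fourier Transforms in the Complex Domain} (American Mathematical Society, New York, 1934).

\bibitem{Boas}
N. I. Akhiezer, Dokl. Akad. Nauk SSSR {\bf 63}, 475 (1948); R. P. Boas, {\it Entire Functions} (Academic Press, New York, 1954), Sec.~7.5.

\bibitem{Ber12}
D. W. Berry, M. J. W. Hall, M. Zwierz, and H. M. Wiseman, Optimal Heisenberg-style bounds for the average performance of arbitrary phase estimates, arXiv:1209.3547 (2012), and references therein.

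\bibitem{Stein}
E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII, Proposition 2.

\bibitem{Dol46}
C. L. Dolph, Proc. IRE {\bf 34}, 335 (1946).

\bibitem{Ran95}
T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Secs.~2.3 and 3.6.

\bibitem{SP61}
D. Slepian and H. O. Pollak, Bell Syst. Tech. J. {\bf 40}, 43 (1961).

\bibitem{Sle65}
D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, J. Math. and Phys. {\bf 44}, 99 (1965).

\end{thebibliography}

\end{document}
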